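# A short proof of the Bonin–Long theorem on free cones of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonin and Long proved that the free $m$-cones of two nonisomorphic loopless matroids with the same $\mathcal G$-invariant have the same $\mathcal G$-invariant but different configurations. We give a short proof from the definitions. The rank function of the cone is the minimum of two functions whose difference is monotone, so the statement about $\mathcal G$-invariants follows from a telescoping sum. The statement about configurations follows from counting the elements in the cyclic planes through a line.

## 1. Introduction

### Definitions and the theorem

Matroids are finite and have nonempty ground sets. Points, lines and planes are flats of rank 1, 2 and 3. A flat is *cyclic* if it is a union of circuits. The *configuration* of a matroid [8] is its abstract lattice of cyclic flats, with each element labelled by its size and rank.

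Let $M=(E,r)$ be a matroid. The *rank word* of an ordering $\pi=(e_1,\dots,e_n)$ of $E$ is
$$w(M,\pi)=\bigl(r(\{e_1\}),\ r(\{e_1,e_2\}),\ \dots,\ r(E)\bigr).$$
Derksen's *$\mathcal G$-invariant* [6] is the sum
$$\mathcal G(M)=\sum_\pi\,[w(M,\pi)]$$
over all orderings, taken in the free abelian group $\mathbb A$ with one generator $[w]$ for each finite integer sequence $w$. (It is customary to record the successive differences of each word, which carry the same information.)

Now let $M$ be loopless and fix $m\ge1$. Enlarge $E$ to a set $S$ by adding an element $a$, the *tip*, and a set $T_e$ of $m$ further new elements for each $e\in E$. For $A\subseteq E$ and $X\subseteq S$, put
$$q(A)=A\cup\{a\}\cup\bigcup_{e\in A}T_e,\qquad p(X)=(X\cap E)\cup\{e\in E: X\cap T_e\neq\varnothing\}.$$
The *free $m$-cone* $Q_m(M)$ is the matroid on $S$ whose cyclic flats are

- the cyclic flats $Z$ of $M$, with rank $r(Z)$, and
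- the sets $q(F)$, for $F$ a nonempty flat of $M$, with rank $r(F)+1$.

There is at most one such matroid, because the rank of a set $X$ in any matroid is the minimum of $r(Z)+|X-Z|$ over the cyclic flats $Z$ (see, e.g., [4, §2.1]). Existence is proved in Lemma 1 below.

**Theorem** (Bonin and Long [3, Theorem 3.2]). *Let $M$ and $N$ be nonisomorphic loopless matroids with $\mathcal G(M)=\mathcal G(N)$. For all $m\ge1$, the matroids $Q_m(M)$ and $Q_m(N)$ have the same $\mathcal G$-invariant and different configurations.*

### Previous work

For matroids without coloops, the configuration determines the Tutte polynomial (Eberhardt [8]) and even the $\mathcal G$-invariant (Bonin and Kung [2]). The theorem gives many examples in which the $\mathcal G$-invariant does not determine the configuration. Other examples appear in [1, 2]. Bonin and de Mier [4, Theorem 6.3] later showed that, when $r(M)>2$, every matroid with the configuration of $Q_m(M)$ is isomorphic to $Q_m(M)$.

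The only proof of the theorem that I know is the original one [3]. After verifying the cyclic-flat axioms for the cone and classifying all its flats, it establishes two statements.

1. *$\mathcal G(M)$ determines $\mathcal G(Q_m(M))$.* The flags of flats of the cone are put in bijection with certain 4-tuples and counted. The Bonin–Kung theorem [2], that $\mathcal G$ is equivalent to the counts of flags of flats by their sizes, is then applied to both $M$ and its cone.
2. *The configuration of $Q_m(M)$ determines $M$.* The lines through the tip are identified, by a case analysis and counting bounds, as the unique largest family of cyclic lines with three specified properties. Ranks at most 2 are left to the reader.

### What is new

We give simpler proofs of both statements, for all $m$ and all ranks.

For the first, the telescoping identity (2) replaces the classification of flats, the bijection on flags and the Bonin–Kung theorem. For the second, the equation (3), tested on one line at a time, replaces the extremal argument about families of lines. The cyclic-flat axioms are not needed either. We use only textbook facts about rank, flats and circuits.

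The division into two statements, and the last step of rebuilding $M$ from the lines through the tip, follow [3]. That paper also gives an explicit formula for the flag counts of the cone, which the theorem does not require and we do not derive.

## 2. The rank function of the cone

For $X\subseteq S$, define
$$f(X)=r(X\cap E)+|X-E|,\qquad g(X)=r(p(X))+1.$$
Thus $f$ is the rank function of $M$ with all the new elements added as coloops. Likewise, $g-1$ is the rank function of the matroid $M'$ obtained from $M$ by adding $a$ as a loop and the elements of each $T_e$ in parallel to $e$. The flats of $M'$ are the sets $q(F)$, for $F$ a flat of $M$.

**Lemma 1.** *The function $f-g$ is nondecreasing under inclusion. The cone $Q_m(M)$ exists, and its rank function is $\rho=\min(f,g)$.*

In other words, the cone is a Higgs lift of $M'$ towards the matroid with rank function $f$. The submodularity argument below is the standard one for such lifts (see [5, 9]). Kung had noted that deleting $E\cup\{a\}$ from $Q_1(M)$ gives the ordinary Higgs lift of $M$ [3, Theorem 4.1].

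*Proof.* Add an element $x\notin X$ to $X$. Each of $f$ and $g$ rises by 0 or 1. If $x\notin E$, then $f$ rises. If $x\in E$ and $g$ rises, then $x$ is not spanned in $M$ by $p(X)$, hence not by its subset $X\cap E$, so $f$ rises too. Thus $f-g$ is nondecreasing.

Clearly $\rho(\varnothing)=0$, and adding an element raises $\rho$ by 0 or 1. The submodular inequality for $X$ and $Y$ is inherited from $f$ or $g$ if the same function attains the minimum at both sets. Otherwise, by symmetry, it follows from
$$f(X)+g(Y)=(f-g)(X)+g(X)+g(Y)\ \ge\ f(X\cap Y)+g(X\cup Y),$$
which uses the monotonicity of $f-g$ and the submodularity of $g$. So $\rho$ is the rank function of a matroid $Q$. We find its cyclic flats.

*Flats containing $a$.* If $a\in X$, then $p(X)$ has at most $|X-E|-1$ elements outside $X\cap E$, so $\rho(X)=g(X)$. Hence the flats of $Q$ containing $a$ are the flats $q(F)$ of $M'$, and $\rho(q(F))=r(F)+1$. For $x\in T_e$, the set $\{a,e,x\}$ and its two-element subsets all have rank 2, so it is a circuit. Therefore $q(F)$ is cyclic when $F\ne\varnothing$. The set $q(\varnothing)=\{a\}$ has rank 1 and is not cyclic.

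*Flats avoiding $a$.* Such a flat $X$ has $\rho(X)<\rho(X\cup a)=g(X)$, so $\rho(X)=f(X)$. Any $x\in X-E$ is then a coloop of $Q|X$, since $\rho(X-x)\le f(X-x)<\rho(X)$. So the cyclic flats avoiding $a$ lie in $E$. Now $Q|E=M$, and $E$ is a flat of $Q$ because $\rho(E\cup x)=r(E)+1$ for all $x\notin E$. These cyclic flats are therefore exactly those of $M$, with the same ranks. ∎

## 3. The $\mathcal G$-invariant

**Proposition 2.** *For fixed $m$, the invariant $\mathcal G(M)$ determines $\mathcal G(Q_m(M))$.*

*Proof.* Since $\mathcal G(M)$ determines $n=|E|$, we may fix $E$ and $S$ and let $M$ vary over the loopless matroids on $E$. For a permutation $\sigma$ of $E$, let $M^\sigma$ be the matroid with rank function $A\mapsto r(\sigma(A))$. Isomorphic matroids have isomorphic cones, so
$$n!\,\mathcal G(Q_m(M))=\sum_\sigma \mathcal G(Q_m(M^\sigma)).\tag{1}$$

Call a map $M\mapsto\Phi(M)\in\mathbb A$ a *chain function* if $\Phi(M)$ depends only on the ranks in $M$ of the sets in one fixed chain of subsets of $E$. (Such functions and their averages are used by Derksen and Fink [7].)

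*If $\Phi$ is a chain function, then $\mathcal G(M)$ determines $\sum_\sigma\Phi(M^\sigma)$.* Indeed, choose an ordering $\varepsilon$ of $E$ that has every set of the chain as an initial segment. Then $\Phi(M^\sigma)$ is a fixed function of the word $w(M^\sigma,\varepsilon)=w(M,\sigma\varepsilon)$, and $\sigma\varepsilon$ runs once through all orderings of $E$.

By (1), it now suffices to write $M\mapsto\mathcal G(Q_m(M))$ as a sum of chain functions. We do this for each of its terms $[w(Q_m(M),\pi)]$.

Fix an ordering $\pi$ of $S$, with initial segments $X_1\subset\dots\subset X_s$. Put $f_i=f(X_i)$, $g_i=g(X_i)$, and
$$w_t=(f_1,\dots,f_t,\ g_{t+1},\dots,g_s)\qquad(0\le t\le s).$$
By Lemma 1, the indices $t$ with $f_t<g_t$ form an initial interval $\{1,\dots,\tau\}$, where possibly $\tau=0$, and $w(Q_m(M),\pi)=w_\tau$. Telescoping gives
$$[w(Q_m(M),\pi)]=[w_0]+\sum_{t=1}^{s}\mathbf 1_{f_t<g_t}\,\bigl([w_t]-[w_{t-1}]\bigr),\tag{2}$$
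where $\mathbf 1_{f_t<g_t}$ is 1 if $f_t<g_t$ and 0 otherwise.

The term $[w_0]$ is a chain function, for the chain $p(X_1)\subseteq\dots\subseteq p(X_s)$. The $t$-th summand depends only on $f_1,\dots,f_t$ and $g_t,\dots,g_s$, and hence only on the ranks in $M$ of the sets
$$X_1\cap E\ \subseteq\ \dots\ \subseteq\ X_t\cap E\ \subseteq\ p(X_t)\ \subseteq\ \dots\ \subseteq\ p(X_s).$$
This chain does not depend on $M$, so the summand is a chain function too. ∎

## 4. The configuration

**Proposition 3.** *For fixed $m$, the configuration of $Q=Q_m(M)$ determines $M$ up to isomorphism.*

*Proof.* The largest cyclic flat $S=q(E)$ has size $(m+1)|E|+1$ and rank $r(M)+1$, so the configuration gives $|S|$, $|E|$ and $r(M)$. Call $q(P)$ a *ray* if $P$ is a point of $M$. The cyclic lines of $Q$ are the rays and the cyclic lines of $M$.

**Case $r(M)\ne2$.** We claim that a cyclic line $L$ of $Q$ is a ray if and only if
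$$\sum_{Y}\bigl(|Y|-|L|\bigr)=|S|-|L|,\tag{3}$$
where $Y$ runs over the cyclic planes of $Q$ that contain $L$.

Each element of $S-L$ lies in exactly one plane containing $L$, so (3) says that all these planes are cyclic. If $L$ is a ray, they all contain $a$, so they have the form $q(F)$ with $F\neq\varnothing$ and are cyclic. If $L$ is a line of $M$, then $L\neq E$, and we can choose $e\in E-L$ and $x\in T_e$. Any cyclic flat containing $L\cup x$ has the form $q(F)$ with $F\supseteq L\cup e$, so it has rank at least 4. The plane spanned by $L\cup x$ is therefore not cyclic. This proves the claim.

Equation (3) can be checked in the configuration, so we know which of its elements are rays. Take disjoint sets $B_L$ of size $(|L|-1)/(m+1)$, one for each ray $L$. For each element $Z$ of the configuration, form the union of the sets $B_L$ over the rays $L\le Z$. Since $|B_{q(P)}|=|P|$, we may identify $B_{q(P)}$ with $P$. The union is then $F$ if $Z=q(F)$, and it is empty if $Z$ is a cyclic flat of $M$. So these unions are exactly the flats of a copy of $M$.

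**Case $r(M)=2$.** Here $M$ is determined by the multiset of sizes of its points, hence by the multiset of sizes of the rays. The cyclic lines of $Q$ are the rays and possibly $E$. The rays, with $a$ removed, partition $S-a$. So $E$ is cyclic exactly when the sum of $|L|-1$ over all cyclic lines $L$ exceeds $|S|-1$. To obtain the ray sizes, list the sizes of the cyclic lines and, if $E$ is cyclic, delete one entry equal to $|E|$. ∎

**Proof of the Theorem.** By Proposition 2, $\mathcal G(Q_m(M))=\mathcal G(Q_m(N))$. If the two cones had the same configuration, Proposition 3 would give $M\cong N$, contrary to hypothesis. ∎

**Remark.** Let $D$ be $\{a\}$, $E$ or $E\cup\{a\}$. Equation (1) remains true with $D$ deleted from every cone, and (2) holds for orderings of $S-D$. So the proof of Proposition 2 also shows that $\mathcal G(M)$ determines $\mathcal G(Q_m(M)\setminus D)$. This is [3, Theorem 4.3], which is proved there by a separate analysis of flags for each $D$.
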